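\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{epl}[thm]{Example}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}\def\A{\mathbb{A}}\def\Gm{\mathbb{G}_m}
\def\ol#1{\overline{#1}}\def\wt#1{\widetilde{#1}}\def\wh#1{\widehat{#1}}
\def\ot{\otimes}\def\pd{\partial}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\l{\lambda}\def\k{\kappa}\def\s{\sigma}\def\vp{\varphi}
\def\D{\Delta}\def\L{\Lambda}
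\def\Ql{\ol{\Q}_l}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\baa}{\boldsymbol{\alpha}}
\newcommand{\bbb}{\boldsymbol{\beta}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hyp}{\operatorname{Hyp}}

\begin{document}

\title{On the adelic generalized hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct adelic hypergeometric functions of type ${}_{d+1}F_d$ with arbitrary parameters, and more generally of every non-confluent $A$-hypergeometric type. At a non-degenerate argument, such a function is the trace of a Galois cocycle on a free module over an adelic completed group ring. It interpolates the corresponding functions over finite fields at all parameters, the resonant ones included. We prove the freeness conjecture of Asakura and Otsubo in every dimension, with an explicit basis. We also show that confluent hypergeometric functions admit no such interpolation.
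\end{abstract}

\subjclass[2020]{33C20, 33C70, 11T24, 11S80}
\keywords{Hypergeometric functions, Adelic beta function, Exponential sums}

\maketitle

\section{Introduction}

The hypergeometric series ${}_{d+1}F_d$ has a counterpart over every finite field, in which multiplicative characters play the role of the parameters (see Section \ref{s4.1}). For the Gaussian function $F(a,b;1;\l)$, Asakura and Otsubo \cite{AO} showed that these counterparts are values of a single adelic function on an absolute Galois group. In this paper we remove the restrictions on the order and on the parameters, and we determine how far the phenomenon extends.

Their model is the adelic beta function of Ihara \cite{ihara} and Anderson \cite{anderson}, which records the Galois action on the homology of the Fermat tower and interpolates the Jacobi sums. In \cite{AO} the Fermat curves are replaced by the curves $(1-x^N)(1-y^N)=\l x^Ny^N$. The inverse limit of their homology is free of rank two over a completed group ring, and the adelic function is the trace of the resulting cocycle \cite[Corollary 3.4, Theorem 4.4]{AO}. For higher order, Asakura and Otsubo consider the affine hypersurfaces
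\begin{equation}\label{e1.1}
U^{(d)}_{N,\l}:\quad (1-z_0^N)\cdots(1-z_d^N)=\l \qquad (\l\ne0,1).
\end{equation}
They conjecture that $\varprojlim_N H_d(U^{(d)}_{N,\l},\wh\Z)$ is free of rank $d+1$ over $\wh\Z[[\wh\Z(1)^{d+1}]]$ \cite[Conjecture 5.6]{AO}. This would give an adelic ${}_{d+1}F_d$ whose denominator parameters are all equal to $1$.

We prove this conjecture for all $d$ (Corollary \ref{c3.1}). In fact, we determine the integral homology at each finite level, with explicit generators (Theorem \ref{t2.5}).

Arbitrary parameters require other towers. To a tuple $\ff=(f_1,\dots,f_r)$ of Laurent polynomials in $n$ variables we attach the variety $Y_N$ defined by $z_j^N=f_j(x)$, and its subvariety $W_N$ defined by $z_1\cdots z_r=0$. In Section \ref{s2} we show that $H_n(Y_N,W_N;\Z)$ is free over $\Z[\mu_N^r]$, compatibly in $N$, whenever $\ff$ is non-degenerate (Theorem \ref{t2.3}). In Section \ref{s3} this yields, for $\l\ne0,1$ in a number field $k$, a cocycle
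\[\mathbf{M}_\l\colon G_k\to\GL_{d+1}\bigl(\wh\Z[[\wh\Z(1)^{2d+2}]]\bigr).\]
Its trace $F_\l(\s)(a_0,\dots,a_d;b_0,\dots,b_d)$ is our adelic hypergeometric function. In Section \ref{s4} we prove that its Frobenius values are exactly the finite hypergeometric functions of \cite{otsubo}, with no condition on the parameters (Theorem \ref{t4.3}). The same holds, up to one Gauss sum, for the $A$-hypergeometric sums of Gelfand and Graev \cite{GG} when $A$ lies in an affine hyperplane (Theorem \ref{t4.2} and \eqref{e4.4}).

Section \ref{s5} completes the picture. We first compute the trace of the cocycle proposed in \cite{AO} (Proposition \ref{p5.1}). Next we extend the interpolation to all degenerate arguments, for instance to $\l=1$, where a perfect complex has to replace the free module (Theorem \ref{t5.3}). Finally we prove that in every confluent case, at every argument and all parameters, the finite hypergeometric values have unbounded degree over $\Q_l$ (Theorem \ref{t5.5}, Corollary \ref{c5.6}). Thus a hypergeometric function of type ${}_mF_{m'}$ has an adelic version if and only if $m=m'+1$, and an $A$-hypergeometric function has one if and only if $A$ lies in an affine hyperplane.

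For a fixed parameter and coefficients in a field, the cohomology of such sums is well understood. See Katz \cite{katz2} and Kelly--Voight \cite{KV} for one variable, and Denef--Loeser \cite{DL}, Adolphson--Sperber \cite{AS} and Fu \cite{fu} for several variables. The cohomology of \eqref{e1.1} is computed by Asakura \cite{asakura}. Families of characters on a torus are the subject of Gabber--Loeser \cite{GL}, and pro-$l$ cocycles for the punctured line are studied by Kodani--Morishita--Terashima \cite{KMT}. Our vanishing argument is that of Beilinson's basic lemma \cite{beilinson}, applied to all residue fields of a group ring. For Kloosterman sums, precise results on degrees are known (see \cite{KRV} and its references).

\subsection*{Notations}
Number fields are subfields of $\ol\Q\subset\C$. For such a field $k$, put $G_k=\mathrm{Gal}(\ol\Q/k)$, and let $\cyc\colon G_k\to\wh\Z^\times$ be the cyclotomic character. We write $\mu_N$ for the group of $N$th roots of unity, $\wh\Z(1)=\varprojlim\mu_N$ and $\be(t)=\exp(2\pi\sqrt{-1}\,t)$. The topological Euler characteristic is denoted by $e(\cdot)$. References to \cite{AO} follow the numbering of the arXiv version.

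\section{Homology of hypergeometric varieties}\label{s2}

\subsection{Hypergeometric varieties}\label{s2.1}

Let $T=\Gm^n$ ($n\ge1$) over a field, and let $\ff=(f_1,\dots,f_r)$ be a tuple of non-zero Laurent polynomials. Let $P_j$ be the Newton polytope of $f_j$ and put $P=P_1+\dots+P_r$. For $w\in\R^n$, let $f_j^w$ be the sum of the terms of $f_j$ on the face of $P_j$ where $w$ is minimal.

\begin{dfn}
The tuple $\ff$ is \emph{non-degenerate} if $\dim P=n$ and, for every $w\in\R^n$ (including $0$) and every geometric point $x$ of $T$, the differentials at $x$ of those $f_j^w$ which vanish at $x$ are linearly independent.
\end{dfn}

Put $Z=\{f_1\cdots f_r=0\}\subset T$ and $T^\circ=T-Z$, and let $\iota\colon T^\circ\to T$ be the inclusion. In characteristic zero, put $\rho(\ff)=(-1)^ne(T^\circ)$ and
\[Y_N=\{(x,z)\in T\times\A^r\mid z_j^N=f_j(x)\text{ for all }j\},\qquad W_N=\{z_1\cdots z_r=0\}\subset Y_N.\]
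For $N\mid N'$, the transition map $Y_{N'}\to Y_N$ raises each $z_j$ to the power $N'/N$. The group $\D_N=\mu_N^r$ acts on $Y_N$, and $Y_N-W_N\to T^\circ$ is a $\D_N$-torsor. Let $\xi_j\in\D_N$ multiply $z_j$ by $\be(1/N)$. Each $\Z[\D_N]$ is then a quotient of
\[R=\Z[\xi_1^{\pm1},\dots,\xi_r^{\pm1}].\]

\begin{epl}\label{ex2.2}
(i) If $\ff=(x_1,\dots,x_n,f_0)$ is non-degenerate, then $\rho(\ff)=n!\operatorname{vol}(P)$ by \cite{kouch}. The tuple $(x,1-x)$ is non-degenerate over every field, and $\rho=1$.

(ii) For $d\ge1$ and $\l\ne0$, let $T_\l=\{y\in\Gm^{d+1}\mid y_0\cdots y_d=\l\}$, identified with $\Gm^d$ by $y_1,\dots,y_d$. Put
\[\ff_\l=(y_0,\dots,y_d,1-y_0,\dots,1-y_d),\qquad \ff'_\l=(1-y_0,\dots,1-y_d).\]
Each $(1-y_i)^w$ is either a monomial or $1-y_i$, and any $d$ of the $y_i$ are coordinates on $T_\l$. If $\l\neq1$, at most $d$ of the $1-y_i$ vanish at a point. Hence both tuples are non-degenerate over any field when $\l\ne0,1$. The intersection of $m\le d$ of the divisors $y_i=1$ is a torus of dimension $d-m$, so inclusion-exclusion gives $\rho=d+1$. For $\ff'_\l$, the variety $Y_N$ is $U^{(d)}_{N,\l}$.
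\end{epl}

\subsection{Compactification}\label{s2.2}

Let $\ff$ be non-degenerate. We recall the construction of Khovanskii \cite{khov}. Choose a smooth projective toric variety $X\supset T$ whose fan refines the normal fan of $P$, and put $D=X-T$. In the chart of a maximal cone, $f_j$ is a monomial times a polynomial. The restriction of this polynomial to an orbit is $f_j^w$ up to a monomial, where $w$ lies in the relative interior of the corresponding cone. These polynomials define a divisor $E_j$, and non-degeneracy says that $D+E$, where $E=\sum E_j$, has simple normal crossings. The same construction gives a relative normal crossing divisor over a base on whose fibers $\ff$ is non-degenerate with constant Newton polytopes.

On the toric variety $X_P$ of $P$, the polynomial $f_1\cdots f_r$ defines an ample divisor whose pull-back to $X$ is $E$. Its complement $\Omega$ is an \emph{affine} variety of dimension $n$ which contains $T^\circ$. The map $X-E\to\Omega$ is proper, and it is an isomorphism over $T^\circ$. Let $\iota'\colon T^\circ\to\Omega$ be the inclusion.

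Over $\C$, let $\sX\to X(\C)$ be the real oriented blow-up along the components of $D+E$. Locally it is $([0,\infty)\times S^1)^m\times\C^{n-m}$. It is a compact oriented manifold with corners, and its interior is $T^\circ$. Its boundary is the union of the inverse images $\pd_D$ and $\pd_E$ of $D$ and $E$, which are topological manifolds meeting along their common boundary. Removing $\pd_D$ does not change the homotopy type of the pair $(\sX,\pd_E)$, and likewise with $D$ and $E$ exchanged. The maps $\sX-\pd_D\to T$ and $\sX-\pd_E\to\Omega$ are proper, and are homeomorphisms over $T^\circ$. By proper base change, for any local system $\cL$ on $\sX$,
\begin{equation}\label{e2.1}
H^i(\sX,\pd_E;\cL)=H^i(T,\iota_!\cL),\qquad H^i(\sX,\pd_D;\cL)=H^i(\Omega,\iota'_!\cL).
\end{equation}

\subsection{Homology of $(Y_N,W_N)$}

\begin{thm}\label{t2.3}
Let $\ff$ be non-degenerate over $\C$. Then $H_i(Y_N,W_N;\Z)=0$ for $i\ne n$. There are a free $R$-module $V_\ff$ of rank $\rho(\ff)$ and isomorphisms
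\[H_n(Y_N,W_N;\Z)\simeq V_\ff\ot_R\Z[\D_N]\]
compatible with the transition maps. For any subgroup $H\subset\D_N$, the group $H_n(Y_N/H,W_N/H;\Z)$ is the module of $H$-coinvariants of $H_n(Y_N,W_N;\Z)$.
\end{thm}

\begin{proof}
The functions $f_j/|f_j|$ extend to a continuous map $\sX\to(S^1)^r$. Let $\wt\sX\to\sX$ be the $\Z^r$-covering on which $f_j/|f_j|=\be(\theta_j)$ for real functions $\theta_j$. We use the symbols $\pd_D$, $\pd_E$ also for their inverse images in coverings. A triangulation of $(\sX,\pd_E)$ gives a bounded complex $C=C_\bullet(\wt\sX,\pd_E)$ of finitely generated free $R$-modules.

Put $\sX_N=\wt\sX/N\Z^r$. The formula $z_j=|f_j|^{1/N}\be(\theta_j/N)$ defines a proper equivariant map $\sX_N-\pd_D\to Y_N$. It is a homeomorphism over $Y_N-W_N$, and the inverse image of $W_N$ is $\pd_E-\pd_D$. As in \eqref{e2.1}, it induces an isomorphism on relative cohomology, hence on relative homology. The same applies to the quotients by $H$. Thus, compatibly in $N$ and $H$,
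\begin{equation}\label{e2.2}
H_i(Y_N/H,W_N/H;\Z)=H_i(C\ot_R\Z[\D_N/H]).
\end{equation}

Let $K$ be the residue field of a maximal ideal of $R$. It is finite, and $C\ot_RK$ computes $H_\bullet(\sX,\pd_E;\cL)$ for a local system $\cL$ of rank one over $K$. By universal coefficients, Lefschetz duality and \eqref{e2.1},
\[H^i(T,\iota_!\cL^\vee)^\vee\simeq H_i(\sX,\pd_E;\cL)\simeq H^{2n-i}(\sX,\pd_D;\cL)= H^{2n-i}(\Omega,\iota'_!\cL).\]
By Artin's theorem \cite[XIV, 3.2]{sga4}, a constructible sheaf on an affine variety of dimension $n$ has no cohomology above degree $n$. So the first group vanishes for $i>n$, and the last vanishes for $i<n$.

Hence $C\ot_RK$ has homology only in degree $n$, for every $K$. It follows that $V_\ff:=H_n(C)$ is projective and that $C$ is homotopy equivalent to $V_\ff$ placed in degree $n$. Its rank is $(-1)^n(e(T)-e(Z))=\rho(\ff)$. Finitely generated projective modules over a Laurent polynomial ring over $\Z$ are free \cite{swan}. Now \eqref{e2.2} gives all the assertions.
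\end{proof}

\subsection{An explicit basis}\label{s2.4}

Let $\ff$ be $\ff_\l$ or $\ff'_\l$, and suppose first that $-1<\l<0$. For $0\le m\le d$, map the simplex $\{t\in\R_{\ge0}^{d+1}\mid\sum t_i=1\}$ to $T_\l$ by
\[y_i=|\l|^{t_i}\,\be\bigl((m+\tfrac12)t_i\bigr).\]
Then $|y_i|\le1$, and $y_i=1$ exactly on the face $t_i=0$. Lift this map to $Y_N$ by taking the principal $N$th root of $1-y_i$ and, for $\ff_\l$, the root of $y_i$ obtained by replacing $t_i$ with $t_i/N$. We obtain classes
\[\d_0,\dots,\d_d\in H_d(Y_N,W_N;\Z).\]
For $\ff'_\l$, the principal roots also lift the compact torus $|y_0|=\dots=|y_d|$ to a cycle
\[\a\in H_d(U^{(d)}_{N,\l},\Z),\]
which is the torus cycle of \cite{asakura}. All these classes are compatible with the transition maps.

The divisor $D+E$ has relative normal crossings over $\C-\{0,1\}$. So the pairs $(T_\l,Z)$, and their branched coverings $(Y_N,W_N)$, form topologically locally trivial families. For general $\l\ne0,1$ we define $\d_m$ and $\a$ by transport along a fixed path.

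\begin{ppn}\label{p2.4}
For $\ff_\l$ and for $\ff'_\l$, the classes $\d_0,\dots,\d_d$ form a $\Z[\D_N]$-basis of $H_d(Y_N,W_N;\Z)$. For $\ff'_\l$, the classes $\d_0,\dots,\d_{d-1},\a$ also form a basis.
\end{ppn}

\begin{proof}
We may assume $-1<\l<0$. For $0\le m\le d$, put $\vartheta_m=(m+\frac12)/(d+1)\in(0,1)$ and
\[\g_m=\{y\in T_\l\mid y_i\in\be(\vartheta_m)\R_{>0}\text{ for all }i\}\simeq\R^d.\]
(These are contours of Euler--Mellin integrals, cf. \cite{BFP}.) Each $\g_m$ is closed in $T_\l$ and disjoint from $Z$. Choose a lift $\wt\g_m$ to $Y_N$. Intersection numbers define a $\Z[\D_N]$-linear form
\[\langle u,\g_m\rangle=\sum_{\eta\in\D_N}(u\cdot\eta\wt\g_m)\,\eta,\qquad u\in H_d(Y_N,W_N;\Z).\]

In $T_\l$, the point $t$ of the simplex $\d_m$ lies on $\g_{m'}$ if and only if $(m+\frac12)t_i=\vartheta_{m'}+\nu_i$ with integers $\nu_i\ge0$. Summing over $i$ gives $\sum\nu_i=m-m'$. So there is no intersection if $m<m'$, and there is exactly one if $m=m'$. It is transversal, because $\g_m$ is a fiber of the argument map $T_\l\to(S^1)^d$ and this map is a local diffeomorphism on $\d_m$. For the same reason, $\a$ meets each $\g_m$ transversally in one point.

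Hence, for both families of $d+1$ classes, the matrix of pairings with $\g_0,\dots,\g_d$ is triangular with diagonal entries in $\pm\D_N$. The $d+1$ forms therefore define a surjection $H_d(Y_N,W_N;\Z)\to\Z[\D_N]^{d+1}$. It is bijective by Theorem \ref{t2.3}, and it sends each family to a basis.
\end{proof}

\subsection{Homology of $U^{(d)}_{N,\l}$}

Let $\ff=\ff'_\l$. We write $U_N=U^{(d)}_{N,\l}$, index the generators of $\D_N$ as $\xi_0,\dots,\xi_d$, and put
\[\varpi=(1-\xi_0)\cdots(1-\xi_d).\]

\begin{thm}\label{t2.5}
For $\l\in\C-\{0,1\}$, the map $H_d(U_N,\Z)\to H_d(U_N,W_N;\Z)$ is injective, with image
\[\Z[\D_N]\,\a\ \oplus\ \bigoplus_{m=0}^{d-1}\Z[\D_N]\,\varpi\d_m.\]
\end{thm}

\begin{proof}
We may assume $-1<\l<0$. Put $\cH=H_d(U_N,W_N;\Z)$. Since $W_N$ is affine of dimension $d-1$, we have $H_d(W_N)=0$. So $H_d(U_N)$ is the kernel of $\pd\colon\cH\to H_{d-1}(W_N)$.

Put $W^i=\{z_i=0\}$ and $\check W^i=\bigcup_{j\ne i}W^j$. The union of the pairwise intersections of the $W^i$ is affine of dimension $d-2$, or empty. By the exact sequence of a pair and excision, $H_{d-1}(W_N)$ therefore injects into $\bigoplus_iH_{d-1}(W_N,\check W^i)$. If $\pd_i$ denotes the $i$th component of $\pd$, then
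\[H_d(U_N)=\bigcap_{i=0}^d\Ker\pd_i.\]

Fix $i$, and let $(U',W',W'')$ be the quotient of $(U_N,W_N,\check W^i)$ by $\langle\xi_i\rangle$. The coordinates $z_j$ ($j\ne i$) identify
\[(U',W'')=(\A^1-\mu_N,\{0\})^d\]
as a product of pairs. The homology of $(\A^1-\mu_N,\{0\})$ is concentrated in degree one. It is freely generated over $\Z[\mu_N]$ by a small circle around $1$, and the image of $\a$ in $U'$ is a product of such circles. By the K\"unneth formula, $H_{d-1}(U',W'')=0$, and $H_d(U',W'')$ is freely generated by $\a$ over $\Z[\D_N]/(1-\xi_i)$.

Next, $H_d(U',W')=\cH/(1-\xi_i)\cH$ by Theorem \ref{t2.3}. The quotient map is injective on $W^i$, so by excision $(W_N,\check W^i)$ and $(W',W'')$ both have the homology of $(W^i,W^i\cap\check W^i)$. This last pair is the pair $(U_N,W_N)$ with $d-1$ in place of $d$, and its $H_d$ vanishes. The exact sequence of the triple $(U',W',W'')$ thus reads
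\begin{equation}\label{e2.3}
0\to H_d(U',W'')\to\cH/(1-\xi_i)\cH\xrightarrow{\ \pd_i\ }H_{d-1}(W^i,W^i\cap\check W^i)\to0.
\end{equation}
Hence $\Ker\pd_i=\Z[\D_N]\a+(1-\xi_i)\cH$. By Proposition \ref{p2.4},
\[\Ker\pd_i=\Z[\D_N]\,\a\oplus\bigoplus_{m=0}^{d-1}(1-\xi_i)\Z[\D_N]\,\d_m.\]
Finally, $\Z[\D_N]=\Z[\mu_N]^{\ot(d+1)}$, and the augmentation ideal of $\Z[\mu_N]$ is a direct summand as an abelian group. So $\bigcap_i(1-\xi_i)\Z[\D_N]=\varpi\Z[\D_N]$, and the theorem follows.
\end{proof}

\section{The adelic hypergeometric function}\label{s3}

\subsection{$\L$-modules}

Put $\L=\L_r=\wh\Z[[\wh\Z(1)^r]]=\varprojlim_N\wh\Z[\D_N]$ and
\[\sV_\ff=\varprojlim_NH_n(Y_N,W_N;\wh\Z).\]
The second statement below is \cite[Conjecture 5.6]{AO}.

\begin{cor}\label{c3.1}\
\begin{enumerate}
\item If $\ff$ is non-degenerate, then $\sV_\ff$ is a free $\L$-module of rank $\rho(\ff)$. For $\ff_\l$ and $\ff'_\l$ with $\l\ne0,1$, a basis is $\d_0,\dots,\d_d$.
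\item For any $d\ge1$ and $\l\in\C-\{0,1\}$, the $\L_{d+1}$-module $\varprojlim_NH_d(U^{(d)}_{N,\l},\wh\Z)$ is free of rank $d+1$, with basis $\varpi\d_0,\dots,\varpi\d_{d-1},\a$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{t2.3} and Proposition \ref{p2.4}. By compactness, $\varprojlim\varpi\wh\Z[\D_N]=\varpi\L$. So by Theorem \ref{t2.5}, the module in (ii) is the submodule $\L\a\oplus\bigoplus_{m<d}\varpi\L\d_m$ of $\sV_{\ff'_\l}$. It remains to see that $1-\xi_i$ is not a zero-divisor in $\L$. If $(1-\xi_i)u=0$, then the image of $u$ at level $mN$ is a multiple of $1+\xi_i+\dots+\xi_i^{mN-1}$. Its image at level $N$ is then divisible by $m$. As $m$ and $N$ are arbitrary, $u=0$.
\end{proof}

\subsection{Galois action}

Suppose that $\ff$ is non-degenerate and defined over a number field $k$. By the comparison theorem \cite[XVI, 4]{sga4}, the group $H_n(Y_N,W_N;\Z/m\Z)$ is dual to the \'etale cohomology of the pair over $\ol\Q$. So $G_k$ acts continuously on $\sV_\ff$, semilinearly with respect to its action on $\L$ through $\wh\Z(1)$.

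Choose a basis $\mathbf{v}$ of $\sV_\ff$, written as a row, and define $M_\ff(\s)$ by $\s\mathbf{v}=\mathbf{v}M_\ff(\s)$. Then $M_\ff(\s\tau)=M_\ff(\s)\cdot\s M_\ff(\tau)$. Let $u\mapsto\ol u$ be the involution of $\L$ which inverts the group elements, and put
\[M^*_\ff(\s)=\cyc(\s)^n\cdot{}^t\ol{M_\ff(\s)}{}^{\,-1}.\]
This is again a cocycle $G_k\to\GL_{\rho(\ff)}(\L)$. We pass to the dual because it gives the exact interpolation at resonant parameters.

\subsection{Definition}

For $s\in(N^{-1}\Z/\Z)^r$, let $\chi^s$ be the character $\eta\mapsto\prod_j\eta_j^{Ns_j}$ of $\D_N$. For $u$ in $\L$ or in $\wh\Z[\D_N]$, let $u(s)\in\wh\Z\ot\Z[\mu_N]$ be its image under $\chi^s$.

\begin{dfn}
The \emph{adelic hypergeometric function} of $\ff$ is
\[F_\ff\colon G_k\to\L;\qquad F_\ff(\s)=\tr M_\ff^*(\s).\]
For $\ff=(x,1-x)$, we write $B=F_\ff\colon G_\Q\to\L_2^\times$.
\end{dfn}

A change of basis replaces $M_\ff(\s)$ by $Q^{-1}M_\ff(\s)\,\s Q$. Hence, as in \cite{AO}, the value $F_\ff(\s)(s)$ is independent of the basis when $\s\in G_{k(\mu_N)}$. We evaluate at $s$ only for such $\s$.

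\begin{dfn}\label{d3.3}
Let $\l\in k-\{0,1\}$. Let $B_i$ be the image of $B$ under the embedding $\L_2\to\L_{2d+2}$ at the positions of $y_i$ and $1-y_i$. Define a cocycle by
\[\mathbf{M}_\l=(B_0\cdots B_d)^{-1}M^*_{\ff_\l}\colon\ G_k\to\GL_{d+1}(\L_{2d+2}).\]
For $a,b\in(N^{-1}\Z/\Z)^{d+1}$ and $\s\in G_{k(\mu_N)}$, put
\[F_\l(\s)(a;b)=\tr\mathbf{M}_\l(\s)(-b,b-a).\]
For $b_0=0$, this is the adelic analogue of ${}_{d+1}F_d(a_0,\dots,a_d;b_1,\dots,b_d;\l)$.
\end{dfn}

\section{Interpolation}\label{s4}

\subsection{Hypergeometric functions over finite fields}\label{s4.1}

Let $\k$ be a field with $q$ elements, $\psi$ a non-trivial additive character, and $\e$ the trivial character of $\k^\times$. For a character $\vp$ of $\k^\times$, put $\ol\vp=\vp^{-1}$ and $g(\vp)=-\sum_{x\ne0}\psi(x)\vp(x)$. Put $g^\circ(\vp)=g(\vp)$ for $\vp\ne\e$ and $g^\circ(\e)=q$, so that $g^\circ(\vp)g(\ol\vp)=\vp(-1)q$. For tuples of characters $\baa=(\a_i)$, $\bbb=(\b_j)$ and $\l\in\k^\times$, Otsubo \cite{otsubo} defines
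\begin{equation}\label{e4.1}
F(\baa;\bbb;\l)=\frac1{1-q}\sum_{\nu}\prod_i\frac{g(\a_i\nu)}{g(\a_i)}\prod_j\frac{g^\circ(\b_j)}{g^\circ(\b_j\nu)}\,\nu(\l),
\end{equation}
where $\nu$ runs over all characters of $\k^\times$. The function ${}_mF_{m'}$ is the case of tuples of lengths $m$ and $m'+1$, with one $\b_j$ equal to $\e$.

Extend $\vp$ to a function $\vp^*$ on $\k$ by $\vp^*(0)=0$ for $\vp\ne\e$, and $\e^*(0)=1-q$. Then for every $x\in\k$,
\begin{equation}\label{e4.2}
\sum_{t\ne0}\psi(tx)\ol\vp(t)=-g(\ol\vp)\,\vp^*(x).
\end{equation}
For a tuple $\ff$ over $\k$, put
\[S_\ff(\vp_1,\dots,\vp_r)=(-1)^n\sum_{x\in T(\k)}\prod_{j=1}^r\vp_j^*(f_j(x)),\]
and write $J=S_{(x,1-x)}$. If $\vp_2\ne\e$, then $J(\vp_1,\vp_2)$ is the Jacobi sum.

\begin{lem}\label{l4.1}
For all characters,
\begin{equation}\label{e4.3}
J(\vp_1,\vp_2)=\vp_1(-1)\,g(\vp_1)\,g(\ol\vp_1\ol\vp_2)/g(\ol\vp_2).
\end{equation}
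For all $\baa=(\a_0,\dots,\a_d)$, $\bbb=(\b_0,\dots,\b_d)$ and $\l\in\k^\times$,
\[F(\baa;\bbb;\l)=\frac{S_{\ff_\l}(\ol\b_0,\dots,\ol\b_d,\ol\a_0\b_0,\dots,\ol\a_d\b_d)}{\prod_{i=0}^dJ(\ol\b_i,\ol\a_i\b_i)}.\]
\end{lem}

\begin{proof}
By \eqref{e4.2}, $g(\ol\vp_2)J(\vp_1,\vp_2)=\sum_{x,t\ne0}\vp_1(x)\ol\vp_2(t)\psi(t-tx)$. The substitution $u=-tx$ gives \eqref{e4.3}. It follows that
\[\frac{g(\a\nu)}{g(\a)}\frac{g^\circ(\b)}{g^\circ(\b\nu)}=\nu(-1)\frac{g(\a\nu)g(\ol\b\ol\nu)}{g(\a)g(\ol\b)}=\frac{J(\ol\b\ol\nu,\ol\a\b)}{J(\ol\b,\ol\a\b)}.\]
Insert this in \eqref{e4.1} and write each numerator as a sum over $y_i\in\k^\times$. The sum over $\nu$ selects the points with $y_0\cdots y_d=\l$ and contributes the factor $q-1$.
\end{proof}

For a Laurent polynomial $h$ with support $A$, the \emph{$A$-hypergeometric sum} of Gelfand and Graev \cite{GG} is
\[\Hyp_h(\vp)=\sum_x\prod_i\vp_i(x_i)\,\psi(h(x)),\]
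taken over the rational points of the torus. The coefficients of $h$ are its argument. As usual, assume that $A$ generates the lattice of exponents. We call $A$ \emph{non-confluent} if it lies in an affine hyperplane, and \emph{confluent} otherwise. In the non-confluent case, a monomial change of coordinates gives $h=x_0f_0(x_1,\dots,x_n)$. Then \eqref{e4.2} gives, with $\ff=(x_1,\dots,x_n,f_0)$,
\begin{equation}\label{e4.4}
\Hyp_h(\vp_0,\dots,\vp_n)=(-1)^{n+1}g(\vp_0)\,S_\ff(\vp_1,\dots,\vp_n,\ol\vp_0).
\end{equation}

\subsection{Interpolation}\label{s4.2}

Let $k\supset\mu_N$. For a prime $v\nmid N$ of $k$, let $\k_v$ be its residue field, $q_v=\#\k_v$, and $\s_v\in G_k$ a lift of the arithmetic Frobenius. For $s\in N^{-1}\Z/\Z$, define $\vp_v^s\colon\k_v^\times\to\mu_N$ by $\vp_v^s(x)\equiv x^{(q_v-1)s}\pmod v$. For a tuple $s$, let $\vp^s_v$ be the corresponding tuple of characters. Let $\pi_l$ be the natural map $\wh\Z\ot\Z[\mu_N]\to\Q_l\ot\Q(\mu_N)$. We call $v$ \emph{good} for $\ff$ if the coefficients of $\ff$ are $v$-integral and $\ff\bmod v$ is non-degenerate with the same Newton polytopes.

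\begin{thm}\label{t4.2}
Let $\ff$ be non-degenerate over $k$, and let $v\nmid N$ be good for $\ff$. Then for all $s\in(N^{-1}\Z/\Z)^r$ and all primes $l\nmid q_v$,
\begin{equation}\label{e4.5}
\pi_l\bigl(F_\ff(\s_v)(s)\bigr)=1\ot S_{\ff\bmod v}(\vp_v^s).
\end{equation}
\end{thm}

\begin{proof}
It suffices to compare the two sides under an arbitrary embedding $\ol\Q\to\Ql$. We work over $\mathcal O_k[1/Nl]$. For $t\in N^{-1}\Z/\Z$, let $\cK_t$ be the Kummer sheaf on $\Gm$: it is the part of the direct image of $\Ql$ under $z\mapsto z^N$ on which the pull-back by $\zeta\in\mu_N$ acts as $\zeta^{Nt}$. Its geometric Frobenius trace at $x\in\k_v^\times$ is $\vp_v^t(x)$.

Let $u\colon\Gm\to\A^1$ be the inclusion. If $t\ne0$, then $Ru_*\cK_t=u_!\cK_t$. If $t=0$, then $Ru_*\cK_t$ has the cohomology sheaves $\Ql$ in degree $0$ and $\Ql(-1)$, supported on the zero section, in degree $1$. In both cases its trace function on $\k_v$ is $(\vp_v^t)^*$. Put
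\begin{equation}\label{e4.6}
\sK_s=\bigotimes_{j=1}^rf_j^*Ru_*\cK_{s_j},\qquad\cL_s=\iota^*\sK_s.
\end{equation}

We first consider the fiber over $\ol\Q$. The $f_j$ vanishing at a point of $T$ are part of a system of \'etale coordinates. So $\sK_s=R\iota_*\cL_s$ by smooth base change and the K\"unneth formula. Put
\[V(s)=H_n(Y_N,W_N;\Z)\ot_{\Z[\D_N],\chi^s}\Ql.\]
The $\chi^s$-part of $H^i(Y_N,W_N;\Ql)$ is $H^i(T,\iota_!\cL_s)$. By Theorem \ref{t2.3}, it is zero for $i\ne n$ and dual to $V(s)$ for $i=n$. By Verdier duality, $H^i_c(T,\sK_s)$ is dual to $H^{2n-i}(T,\iota_!\cL_{-s})(n)$. Hence it is zero for $i\ne n$, and it is $V(-s)\ot\Ql(-n)$ for $i=n$. An element $\s\in G_k$ acts on $V(-s)$ by the matrix $\ol{M_\ff(\s)}(s)$. Therefore, in $\Ql$,
\begin{equation}\label{e4.7}
F_\ff(\s)(s)=\cyc(\s)^n\tr\bigl(\s^{-1};V(-s)\bigr)=\tr\bigl(\s^{-1};H^n_c(T_{\ol\Q},\sK_s)\bigr).
\end{equation}

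Over the local ring at $v$, stratify $T$ according to the set of indices $j$ with $f_j=0$. By Section \ref{s2.2}, each stratum is the complement of a relative normal crossing divisor in a smooth projective scheme. The cohomology sheaves of $\sK_s$ are lisse on each stratum, and they are tame because the generic characteristic is zero. The higher direct images with compact support of such sheaves are lisse \cite[4.7.1]{katz1}, hence so are those of $\sK_s$. Thus $H^i_c(T_{\ol\Q},\sK_s)$ is unramified at $v$ and isomorphic to the cohomology of the special fiber. Now \eqref{e4.5} follows from \eqref{e4.7} and the Grothendieck trace formula \cite[Rapport, 3.2]{sga45}.
\end{proof}

In particular, $B$ interpolates $J$ at all primes $v\nmid Nl$. By the Chebotarev density theorem, $B(\s)(s,t)$ agrees with the adelic beta function of Ihara and Anderson when $s,t,s+t\ne0$.

\begin{thm}\label{t4.3}
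Let $d\ge1$, $\l\in k-\{0,1\}$ and $a,b\in(N^{-1}\Z/\Z)^{d+1}$ be arbitrary. If $N\l(1-\l)$ is a unit at $v$ and $l\nmid q_v$, then
\[\pi_l\bigl(F_\l(\s_v)(a;b)\bigr)=1\ot F(\vp_v^a;\vp_v^b;\l\bmod v).\]
\end{thm}

\begin{proof}
By Example \ref{ex2.2}, $v$ is good for $\ff_\l$ and for $(x,1-x)$. Apply Theorem \ref{t4.2} to both tuples and use Lemma \ref{l4.1}.
\end{proof}

The case $d=1$, $b=(0,0)$, $a_0,a_1\ne0$ is the interpolation theorem of \cite{AO}. By the Chebotarev density theorem, the two adelic functions coincide in that case.

\subsection{Transformation formulas}

For $d=1$, write $F_\l(\s)(a,b;c)=F_\l(\s)(a,b;0,c)$. For $x\in k^\times$, $s\in N^{-1}\Z/\Z$ and $\s\in G_{k(\mu_N)}$, put $K_x^s(\s)=(\s(x^{1/N})/x^{1/N})^{Ns}$. The method of \cite[Section 4.4]{AO} now gives the formulas of Euler and Pfaff for general $c$.

\begin{cor}\label{c4.4}
If $a,b\notin\{0,c\}$, then
\begin{align*}
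F_\l(\s)(a,b;c)&=K_{1-\l}^{c-a-b}(\s)\,F_\l(\s)(c-a,c-b;c)\\
&=K_{1-\l}^{-a}(\s)\,F_{\frac{\l}{\l-1}}(\s)(a,c-b;c).
\end{align*}
\end{cor}

\begin{proof}
For each $l$, the images under $\pi_l$ are continuous in $\s$, so it suffices to compare them at Frobenius lifts for almost all $v$. There $K_x^s(\s_v)=\vp_v^s(x\bmod v)$. By Theorem \ref{t4.3}, the formulas become the finite Euler and Pfaff transformations \cite[Theorem 3.14]{otsubo}.
\end{proof}

\section{Complements}\label{s5}

\subsection{The function of Asakura and Otsubo}

For $\l\in k-\{0,1\}$, let $M'_\l\colon G_k\to\GL_{d+1}(\L_{d+1})$ be the cocycle given by the basis in Corollary \ref{c3.1} (ii). Its trace is the function proposed in \cite[Section 5.2]{AO}.

\begin{ppn}\label{p5.1}
Let $s\in(N^{-1}\Z/\Z)^{d+1}$ have exactly $n_0$ zero entries. Let $\s\in G_{k(\mu_N)}$ and $c=\cyc(\s)$. Then
\[\tr M'_\l(\s)(s)=F_\l(\s)(-s;0)+(c^d-1)\sum_{i=0}^{n_0-1}c^i.\]
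\end{ppn}

\begin{proof}
Fix an embedding $\ol\Q\to\Ql$, and write $V_d(s)$ for the space $V(s)$ attached to $\ff'_\l$. We allow $d=0$, where $V_0(s)$ is a Kummer character, and put $V_{-1}=0$. Since $J(\e,\vp)=1$, Lemma \ref{l4.1}, Theorems \ref{t4.2} and \ref{t4.3} and the Chebotarev density theorem give $F_\l(\s)(-s;0)=F_{\ff'_\l}(\s)(s)$. By \eqref{e4.7},
\begin{equation}\label{e5.1}
F_\l(\s)(-s;0)=c^d\tr(\s^{-1};V_d(-s)).
\end{equation}

We claim that if no $s_i$ is zero, then
\begin{equation}\label{e5.2}
\tr(\s;V_d(s))=c^d\tr(\s^{-1};V_d(-s)).
\end{equation}
This is clear for $d=0$, so let $d\ge1$. Here $\sK_s=\iota_!\cL_s$. By \eqref{e4.7}, it suffices to show that $H_c^d(T^\circ,\cL_s)\to H^d(T,\iota_!\cL_s)$ is bijective. By \eqref{e2.1}, this follows if $H_c^\bullet(\pd_D-\pd_E,\cL_s)=0$.

Let $O\subset D$ be an orbit. As $\prod y_i=\l$, there are $i,j$ with $y_i=0$ and $y_j=\infty$ on $O$. The circle $(y_i,y_j)\mapsto(\zeta y_i,\zeta^{-1}y_j)$ acts freely on the part of $\pd_D-\pd_E$ above $O$. Along its orbits, $\arg(1-y_j)$ turns once and the other $\arg(1-y_m)$ are constant. So $\cL_s$ is non-trivial on each such circle, and this part has no cohomology with compact support. Filtering by the orbits $O$ proves the claim.

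Now suppose $s_i=0$, and let $s'$ be obtained by deleting $s_i$. The group $G_{k(\mu_N)}$ acts on $H_1(\A^1-\mu_N,\wh\Z)$ by $\cyc$. So \eqref{e2.3} gives an exact sequence of Galois modules
\[0\to\Ql(d)\to V_d(s)\to V_{d-1}(s')\to0,\]
whose first term is spanned by $\a$. Let $s^\circ$ consist of the non-zero entries of $s$, and put $\tau=\tr(\s;V_{d-n_0}(s^\circ))$. Iterating the sequence and using \eqref{e5.1} and \eqref{e5.2}, we find
\[\tr(\s;V_d(s))=\sum_{i=0}^{n_0-1}c^{d-i}+\tau,\qquad F_\l(\s)(-s;0)=\sum_{i=0}^{n_0-1}c^i+c^{n_0}\tau.\]

Finally, $\s\varpi=C\varpi$ with $C=\prod_i\lim_{m\to c}(1+\xi_i+\dots+\xi_i^{m-1})\in\L$, where positive integers $m$ tend to $c$ in $\wh\Z$. We have $C(s)=c^{n_0}$. Passing from the basis $\d_0,\dots,\d_{d-1},\a$ to $\varpi\d_0,\dots,\varpi\d_{d-1},\a$ multiplies the first $d$ diagonal entries of the cocycle by $C$ and leaves the last one unchanged. If $n_0\ge1$, the last entry has the value $c^d$ at $s$. So in all cases
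\[\tr M'_\l(\s)(s)=c^d+c^{n_0}\bigl(\tr(\s;V_d(s))-c^d\bigr)=c^d\sum_{i=0}^{n_0-1}c^i+c^{n_0}\tau,\]
and the proposition follows.
\end{proof}

\begin{rmk}
Thus $\tr M'_\l$ interpolates the finite functions when all $s_i\ne0$, while a correction term appears otherwise. It is present already for $d=1$, and it comes from the factor $C(s)$. The corresponding factor is evaluated as $1$ in the proof of \cite[Proposition 5.3]{AO}, which is valid when both parameters are non-zero. The formulas of \cite[Theorem 5.5]{AO} should be read for the relative cocycle $\wt M_\l$ of that paper.
\end{rmk}

\subsection{Degenerate arguments}

\begin{thm}\label{t5.3}
Let $\ff$ be any tuple of non-zero Laurent polynomials over $k$. There are continuous maps $F_{\ff,N}\colon G_{k(\mu_N)}\to\wh\Z[\D_N]$, compatible in $N$, with the following property. For each $N$ and $l$, the formula \eqref{e4.5} holds for $F_{\ff,N}$, all $s$, and almost all primes $v$ of $k(\mu_N)$. If $\ff$ is non-degenerate, then $F_{\ff,N}$ is the image of $F_\ff$.
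\end{thm}

\begin{proof}
Put $\mathcal A=(\Z/l^m\Z)[\D_N]$. The Kummer torsor and the $j$th inclusion $\mu_N\to\mathcal A^\times$ define an invertible $\mathcal A$-sheaf $\cK^{(j)}$ on $\Gm$ over $k(\mu_N)$. We normalize it so that $\chi^s$ carries it to the reduction of $\cK_{s_j}$. The stalk of $Ru_*\cK^{(j)}$ at $0$ is a complex $\mathcal A\to\mathcal A$ with differential $1-\xi_j^{\pm1}$. So the derived tensor product of the $f_j^*Ru_*\cK^{(j)}$ is constructible of finite Tor-dimension, and its formation commutes with extension of scalars.

Its cohomology with compact support on $T_{\ol\Q}$ is therefore a perfect complex of $\mathcal A$-modules, compatible with extension of scalars \cite[Rapport, \S4]{sga45}. Take $(-1)^n$ times the trace of $\s^{-1}$ on this complex. These traces are compatible in $m$ and $N$. Letting $m$ and $l$ vary, we obtain $F_{\ff,N}(\s)$, and under any embedding $\ol\Q\to\Ql$ we have
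\[F_{\ff,N}(\s)(s)=\sum_i(-1)^{n+i}\tr\bigl(\s^{-1};H^i_c(T_{\ol\Q},\sK_s)\bigr),\]
with $\sK_s$ as in \eqref{e4.6}. The characters separate the elements of $\Z_l[\D_N]$. This gives the continuity and, by \eqref{e4.7}, the last assertion. The direct images with compact support of $\sK_s$ are constructible over a ring of $S$-integers, hence lisse at almost all $v$. The trace formula then gives \eqref{e4.5}.
\end{proof}

In particular, we may define
\[F_1(\s)(a;b)=F_{\ff_1,N}(\s)(-b,b-a)\Big/\prod_iB(\s)(-b_i,b_i-a_i).\]
By Lemma \ref{l4.1}, it interpolates $F(\baa;\bbb;1)$. For $\a,\b\notin\{\e,\g\}$, the finite Euler--Gauss formula \cite[Theorem 4.3]{otsubo} and \eqref{e4.3} give
\[F(\a,\b;\e,\g;1)=J(\ol\a\ol\b\g,\a)/J(\ol\a\g,\a).\]
As in Corollary \ref{c4.4}, we obtain the adelic Euler--Gauss formula
\[F_1(\s)(a,b;c)=\frac{B(\s)(c-a-b,a)}{B(\s)(c-a,a)}\qquad(a,b\notin\{0,c\}).\]

\begin{rmk}
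At degenerate arguments the perfect complex cannot in general be replaced by a free module. By Lemma \ref{l4.1}, $F(\e,\e;\e,\e;1)=1+q-q^2$. Hence $F_1(\s)(0,0;0)=1+\cyc(\s)-\cyc(\s)^2$, and this is not the trace of a representation.
\end{rmk}

\subsection{Confluent functions}

Let $k\supset\mu_N$, and fix a prime $l$ and an embedding $\ol\Q\to\Ql$. For each $v$, choose any non-trivial additive character $\psi_v$ of $\k_v$.

\begin{thm}\label{t5.5}
Let $h$ be a non-zero Laurent polynomial over $k$ in $n\ge0$ variables, whose support $A$ affinely spans $\R^n$. Let $s\in(N^{-1}\Z/\Z)^n$, and put $H_v=\Hyp_{h\bmod v}(\vp_v^s)$. Then the degrees $[\Q_l(H_v):\Q_l]$ are unbounded as $v$ ranges over the primes outside any finite set.
\end{thm}

\begin{proof}
Put $T^\circ=\{h\ne0\}\subset\Gm^n$. We first show that $e(T^\circ)\ne0$. This is clear for $n=0$. For $n\ge1$, the map $(x,h)$ embeds $T^\circ$ as a smooth closed subvariety of $\Gm^{n+1}$. By Huh's theorem \cite[Theorem 1]{huh}, $(-1)^ne(T^\circ)$ is the number of critical points of $h^{u_0}x_1^{u_1}\cdots x_n^{u_n}$ for sufficiently general exponents. So it suffices to show that $(\theta_i\log h)_i\colon T^\circ\to\A^n$ is dominant, where $\theta_i=x_i\pd/\pd x_i$.

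Write $h=\sum_{a\in A}c_ax^a$ and $\wt a=(1,a)$. By the Cauchy--Binet formula,
\[h^{n+1}\det(\theta_i\theta_j\log h)=\det\begin{bmatrix}h&\theta_jh\\ \theta_ih&\theta_i\theta_jh\end{bmatrix}=\sum_{\substack{I\subset A\\ \#I=n+1}}\det(\wt a)_{a\in I}^2\prod_{a\in I}c_ax^a.\]
Choose a linear form $w$ which is injective on $A$. By the greedy algorithm, there is a unique affinely independent $I$ of size $n+1$ minimizing $\sum_{a\in I}w(a)$. Its term does not cancel, so the map is dominant.

Choose a prime $l'\ne l$ which does not divide $e(T^\circ)$, and put
\[\Sigma_v=\sum_{x\in T^\circ(\k_v)}\prod_i\vp_v^{s_i}(x_i)\in\Z[\mu_N].\]
For almost all $v$, the trace formula expresses $\Sigma_v$ as the trace of $\s_v^{-1}$ on a virtual $l'$-adic representation of $G_k$. This representation is the cohomology with compact support of a rank one local system on $T^\circ_{\ol\Q}$, so its virtual dimension is $e(T^\circ)$. By continuity, its character takes unit values on $G_{k'}$ for some finite Galois extension $k'$ of $\Q$ containing $k$. Hence $\Sigma_v$ is not divisible by $l'$ whenever $v$ lies over a sufficiently large prime $p$ which splits completely in $k'$.

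For such $v$ we have $\k_v=\F_p$ and
\[H_v=\sum_{t\in\F_p}m(t)\psi_v(t),\qquad m(t)=\sum_{h(x)=t}\prod_i\vp_v^{s_i}(x_i)\in\Z[\mu_N].\]
Suppose that $c\in\F_p^\times=\mathrm{Gal}(\Q(\mu_{Np})/\Q(\mu_N))$ fixes $H_v$. The $\psi_v(t)$ with $t\ne0$ are linearly independent over $\Q(\mu_N)$, so $m(ct)=m(t)$ for all $t$. Since $\langle c\rangle$ acts freely on $\F_p^\times$, the order of $c$ divides $\sum_{t\ne0}m(t)=\Sigma_v$. Hence this order is prime to $l'$.

Put $b_v=[\Q_l(\mu_N,H_v):\Q_l]$. The extension $\Q_l(\mu_{Np})/\Q_l(\mu_N,H_v)$ is unramified, and a power of its Frobenius acts on $\mu_p$ by $l^{b_v}$. So the order of $l^{b_v}$ in $\F_p^\times$ is prime to $l'$. Therefore the $l'$-part of the order of $l$ in $\F_p^\times$ divides $b_v$.

It remains to make this $l'$-part large. Let $Q$ and $Q'$ be powers of $l'$ with $Q>[k':\Q]$, and put $k''=k'(\mu_{QQ'})$. The ramification index of $l$ in $k''$ is at most $[k':\Q]$, so $l^{1/Q}\notin k''$. By the Chebotarev density theorem, infinitely many $p$ split completely in $k''$ but not in $k''(l^{1/Q})$. For these $p$, we have $QQ'\mid p-1$, and $l$ is not a $Q$th power modulo $p$. So $Q'$ divides the order of $l$, hence $Q'\mid b_v$. Since $Q'$ is arbitrary and $b_v\le N[\Q_l(H_v):\Q_l]$, the theorem follows.
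\end{proof}

\begin{cor}\label{c5.6}
Let $a\in(N^{-1}\Z/\Z)^m$ and $b\in(N^{-1}\Z/\Z)^{m'}$ with $m\ne m'$, and let $\l\in k^\times$. Then the numbers $F(\vp_v^a;\vp_v^b;\l\bmod v)$ have unbounded degree over $\Q_l$ as $v$ ranges over the primes outside any finite set.
\end{cor}

\begin{proof}
Expanding the Gauss sums in \eqref{e4.1} and summing over $\nu$, we get
\[F(\baa;\bbb;\l)\prod_ig(\a_i)\prod_jg(\ol\b_j)=\pm\sum_{x,y}\prod_i\a_i(x_i)\prod_j\ol\b_j(y_j)\,\psi\Bigl(\sum_ix_i+\sum_jy_j\Bigr),\]
where the sum is over the torus $\prod y_j=(-1)^{m'}\l\prod x_i$. After eliminating one variable, the right side is a $2N$th root of unity times a sum $\Hyp_h$ in $m+m'-1$ variables. The $m+m'$ exponents of $h$ satisfy a single linear relation, whose coefficients add up to $m-m'\ne0$. So they are affinely independent, and Theorem \ref{t5.5} applies. The Gauss sum of a character of order dividing $N$ has its $N$th power in $\Q(\mu_N)$. Hence the Gauss sums on the left have bounded degree, and the corollary follows.
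\end{proof}

At a fixed parameter, the values of an adelic function lie in one finite extension of $\Q_l$. So do the traces of any continuous $l$-adic representation. Hence no confluent hypergeometric function can be interpolated in either way, even after multiplication by a fixed monomial in Gauss sums of bounded order. Together with Theorems \ref{t4.2}, \ref{t4.3} and \ref{t5.3}, this shows that the non-confluent functions are exactly those which have an adelic version.

\end{document}
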